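# Instance-Optimal Learning of the Sharpe Ratio for Virtual Trading in Electricity Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a virtual trader who chooses the prices and quantities of his bids on $K$ options and is judged by the Sharpe ratio of his payoffs over $T$ days. No statistical model of prices is assumed. A polynomial-time algorithm is given whose Sharpe ratio, on every bounded price history, approaches that of the best fixed portfolio of bid curves whose payoffs exceed a chosen scale. The shortfall is $\tilde O(D/T)$, where $D$ is an effective dimension of the realized history. This is optimal up to logarithmic factors history by history: no policy does better, even if it knows the history in advance up to one sign per day. The largest value of $D$ has order $\min\{\sqrt T,(KT)^{1/3}\}$, so the minimax shortfall for $K\le\sqrt T$ is $\tilde\Theta(K^{1/3}T^{-2/3})$. The underlying regret bound holds for all strongly concave utilities of linear payoffs on the simplex. It also gives $\tilde O((KT)^{1/3})$ regret for the Markowitz objective with full covariance, and an efficient instance-optimal algorithm for online least squares on the $\ell_1$ ball.

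## I. Introduction

Wholesale electricity in the United States is priced twice, first in a day-ahead (DA) market and then in a real-time (RT) market. A virtual trader takes a position in the first, closes it in the second, and collects the price difference. He can do so at many locations and hours. The returns are volatile and strongly correlated, and their behavior changes with the weather and the state of the grid.

Baltaoglu, Tong, and Zhao [1], [2] formulated this activity as online learning. For independent and identically distributed (i.i.d.) prices, unit quantities, and a Lipschitz objective, they obtained regret $O(\sqrt{T\log T})$. Their measure of risk is the sum of the variances of the individual options. Their experiments, however, evaluate the Sharpe ratio of the whole portfolio, on data that they acknowledge do not satisfy their model. They list the optimization of quantities and other risk objectives as open directions.

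The question behind those experiments is whether an algorithm can be guaranteed the best Sharpe ratio on the prices that actually occur. The available theory is discouraging. Even-Dar, Kearns, and Wortman [3] proved that a learner who distributes a unit of capital among experts cannot match the Sharpe ratio of the best expert on all sequences.

### A. Main Contributions

We show that a virtual trader can do so, and we determine how fast. The lower bound of [3] does not apply because he may leave part of his budget unused. This freedom reduces the problem to online least squares with one variable for each option and bid price.

Standard methods for that problem have regret either linear in the number of variables or of order $\sqrt T$. Our main technical contribution is a deterministic polynomial-time algorithm whose regret is instead governed by an effective dimension $D$ of the realized payoffs (Theorem 1). The algorithm does not need to know $D$ or $T$. The consequences are as follows.

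1. The shortfall in Sharpe ratio is $\tilde O(D/T)$ on every history (Theorem 2).
2. Every history yields a matching lower bound, up to logarithmic factors (Theorem 3).
3. The worst-case value of $D$ has order $\min\{\sqrt T,(KT)^{1/3}\}$ (Theorem 4).
4. For i.i.d. prices, the portfolio mean-variance objective is learned with regret $\tilde O((KT)^{1/3})$ (Theorem 5).
5. For online least squares on the $\ell_1$ ball, the regret on every sequence is within logarithmic factors of that sequence's offset Rademacher complexity (Theorem 6).

Here $\tilde O$ and $\tilde\Theta$ hide logarithms of $T$ and of the number of available bids. They also treat the payoff scale and the risk aversion as fixed. The upper bounds display these dependencies explicitly.

### B. Related Work

The closest work is in machine learning. For exp-concave losses in $N$ variables, the online Newton step has regret $O(N\log T)$ [4]. Exponentiated gradient methods have regret $O(\sqrt{T\log N})$, and the worst-case rates for least squares on the $\ell_1$ ball are known [5]. These worst-case bounds do not use relations among the variables. Sparsity priors can exploit such relations [6], but we know of no polynomial-time implementation for arbitrary data. Kotłowski, Koolen, and Malek [7] obtained regret $\tilde O(T^{1/3})$ for one monotone function, which corresponds to a single bid curve, when the design points are known in advance.

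Regret bounds that adapt to low rank were studied in [8]. Foster, Rakhlin, and Sridharan [9] obtained, for Lipschitz losses, regret bounded by the empirical Rademacher complexity of each sequence. Their bound does not benefit from curvature. For the square loss the relevant quantity is the offset Rademacher complexity [10], [11], whose sequential version governs the worst case. To our knowledge, no efficient algorithm was known to attain its empirical version on every sequence for the $\ell_1$ ball, and no vanishing Sharpe shortfall was known for arbitrary sequences.

Several ingredients are borrowed. The link between the Sharpe ratio and regression on a constant is due to Britten-Jones [12]. We use the quadratic surrogates of [4], [13], the second-order correction of [14], and the route from such bounds to stochastic fast rates in [15]. We also use the analysis of greedy load balancing in $\ell_p$ norms [16], [17]. The new step is to use load balancing to divide each gradient between a Newton-type term and an entropic term.

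In the power systems literature, risk-constrained virtual portfolios are studied in [18]. Mones and Lovett [19] optimize bid prices and volumes jointly by linear programming over scenarios. We use the same linear description of bid curves. These works do not give regret guarantees.

## II. Virtual Trading in Electricity Markets

### A. Virtual Transactions

An option consists of a location, an hour, and a side (demand or supply). Let $\lambda_{t,k}$ and $\pi_{t,k}$ be the DA and RT prices of option $k$ on day $t$. As in [1], prices are reflected for supply options, so that both sides obey one rule: a bid at price $x$ clears if $x\ge\lambda_{t,k}$, and it then earns $\nu_{t,k}=\pi_{t,k}-\lambda_{t,k}$ per MWh.

Our only assumption on prices is that $|\nu_{t,k}|\le\Delta$ for a known $\Delta$.

### B. A Mathematical Model with Quantities

Each of the $K$ options has $M$ admissible bid prices, for example all multiples of a cent between the market's floor and cap. The trader assigns a quantity $q_j\ge0$ to each pair $j=(k,x)$, and so submits a bid curve for each option. His payoff is
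$$y_t=\sum_{j=(k,x)}q_j\,\nu_{t,k}\,\mathbb 1\{x\ge\lambda_{t,k}\}.$$
The budget constraint is $\sum_jc_jq_j\le B$, with given $c_j>0$. Taking $c_j$ to be the translated bid price extends the budget of [1]. Taking $c_j=1$ gives a volume limit.

Let $H=B\Delta/\min_jc_j$, which bounds the daily payoff. Put
$$w_j=\frac{c_jq_j}{B},\qquad z_{t,j}=\frac{B}{c_jH}\,\nu_{t,k}\,\mathbb 1\{x\ge\lambda_{t,k}\}\in[-1,1].$$
Add one coordinate for the unused budget, with $z_{t,j}=0$. A portfolio is then a point $w$ of the probability simplex $\mathcal W\subset\mathbb R^N$, where $N=KM+1$, and
$$y_t(w)=H\langle z_t,w\rangle .$$
Let $Z$ be the $T\times N$ matrix with rows $z_t$. Throughout, $\|\cdot\|$ is the Euclidean norm, $\log$ is natural, and the square of a vector is taken entrywise.

## III. Online Learning Approach to Virtual Trading

We first define Sharpe regret and reduce it to regret for a quadratic utility. We then give the algorithm and the matching bounds.

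### A. Problem Formulation

A policy $\mu$ chooses $w_t$ from the prices of the earlier days and earns $y_t^\mu=y_t(w_t)$. For a payoff sequence $y$, let $S(y)$ be its mean divided by its standard deviation (with divisor $T$). It is convenient to use the score
$$J(y)=\frac{(\sum_ty_t)_+^2}{\sum_ty_t^2}=T\,\frac{S_+(y)^2}{1+S_+(y)^2},\qquad J(0)=0 .$$
This is an increasing function of $S_+=\max(S,0)$. When $S$ is small and positive, $J$ is close to the square of the statistic reported in [1].

The Sharpe ratio ignores scale, whereas the budget does not. The trader therefore chooses a payoff scale $\tau\in(0,H]$ and competes with
$$\mathcal W_\tau=\Big\{w\in\mathcal W:\ \tau\sum_ty_t(w)\le\sum_ty_t(w)^2\Big\}.$$
This set contains every portfolio whose root-mean-square daily payoff is at least $\tau$. The *Sharpe regret* is
$$\mathcal R_T^\mu=J^*-J(y^\mu),\qquad J^*=\sup_{w\in\mathcal W_\tau}J(y(w)).$$

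The difficulty of a history is measured as follows. For a matrix $Z$ with columns $v_j\in\mathbb R^T$, define the Kolmogorov widths and the *effective dimension* by
$$\omega_d(Z)=\min_{\dim E\le d}\ \max_j\operatorname{dist}(v_j,E),\qquad D(Z)=\min_{d\ge0}\,\big(d+\omega_d(Z)\big),$$
where $E$ ranges over linear subspaces of $\mathbb R^T$. Two properties are immediate.

* **(P1)** Multiplying $Z$ on the left by a matrix of operator norm at most one does not increase $D$. In particular, changing the signs of rows preserves $D$.
* **(P2)** Adding the same vector to every column increases $D$ by at most one.

### B. A Least-Squares Approach

The score is not additive over days. However,
$$J(y)=\max_{c\ge0}\sum_t(2cy_t-c^2y_t^2),\tag{1}$$
and for $y\neq0$ the maximum is attained at $c=(\sum_ty_t)_+/\sum_ty_t^2$.

Let $U_\tau(y)=2y/\tau-y^2/\tau^2$. By (1), $J(y^\mu)\ge\sum_tU_\tau(y^\mu_t)$. Now take $w\in\mathcal W_\tau$ with $J(y(w))>0$, and let $c$ be its maximizer in (1). Then $\tau c\le1$, so multiplying all its quantities by $\tau c$ gives a feasible portfolio. The total utility of that portfolio is exactly $J(y(w))$. Since not trading has utility zero,
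$$J^*\le\max_{u\in\mathcal W}\sum_tU_\tau(y_t(u)),\qquad \mathcal R_T^\mu\le\max_{u\in\mathcal W}\sum_t\big[U_\tau(y_t(u))-U_\tau(y_t^\mu)\big].\tag{2}$$

### C. FLBR: A Polynomial-Time Online Learning Algorithm

We call the algorithm *follow the leader with balanced residuals* (FLBR). After each day it receives a scaled gradient $g_t\in[-\frac12,\frac12]^N$. Set $p=\lceil\log_2N\rceil$ and
$$h(w)=\sum_jw_j\log(Nw_j),\qquad \Phi(A,V)=(A/p)^{2p}+\sum_{j=1}^NV_j^p .$$

> **Algorithm FLBR.** Start with $A_0=0$ and $V_0=0\in\mathbb R^N$. On day $t=1,2,\dots$:
>
> 1. Set $\theta_t=2\,\Phi(A_{t-1},V_{t-1})^{1/(2p)}+4$.
> 2. Bid the maximizer $w_t$ over $\mathcal W$ of
> $$F_{t-1}(w)=\sum_{i<t}\Big[\langle r_i,w\rangle-\langle r_i,w\rangle^2-\frac{\langle e_i^2,w\rangle}{\theta_i}\Big]-\theta_th(w).$$
> 3. Receive $g_t$ and set $r_t=g_t-\langle g_t,w_t\rangle\mathbf 1$.
> 4. For $a\in\mathbb R^{t-1}$ write $e_t(a)=r_t-\sum_{i<t}a_ir_i$. Choose $a_t$ to minimize
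> $$\Phi\big(A_{t-1}+\|a\|^2,\ V_{t-1}+e_t(a)^2\big).$$
> 5. Set $e_t=e_t(a_t)$, $A_t=A_{t-1}+\|a_t\|^2$, and $V_t=V_{t-1}+e_t^2$.

Step 4 writes the new vector as a combination of earlier vectors plus a residual. The quadratic terms in $F$ control the combination, at cost $\|a_t\|^2$. The entropy controls the residual, at a cost that accumulates separately in each coordinate. The best division depends on future prices. All costs are nonnegative, however, so choosing the division is a load-balancing problem, and a greedy choice loses only a logarithmic factor.

Steps 2 and 4 are convex programs. The work on day $t$ is polynomial in $N$ and $t$ (Appendix A).

### D. Instance Optimality of FLBR

Throughout, let
$$\Gamma=90\,p\,\big(p+\log(T+2)\big)=O(\log N\,\log(NT)).$$
The first theorem uses no property of the market beyond boundedness.

**Theorem 1.**

*(a) Let $G$ be the matrix with rows $g_1,\dots,g_T\in[-\frac12,\frac12]^N$, which may be chosen adaptively. For all $u\in\mathcal W$, FLBR satisfies*
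$$\sum_{t=1}^T\big[\langle g_t,u-w_t\rangle-\langle g_t,u-w_t\rangle^2\big]\le\Gamma\,(1+D(G)).$$

*(b) Let $z_t\in[-1,1]^N$, and let the utilities $U_t$ satisfy $|U_t'|\le L$ and $U_t''\le-\kappa<0$ on $[-H,H]$. Run FLBR with $g_t=\frac{\kappa H}{2L^2}U_t'(y_t(w_t))\,z_t$. Then*
$$\max_{u\in\mathcal W}\sum_{t=1}^T\big[U_t(y_t(u))-U_t(y_t(w_t))\big]\le\frac{2L^2}{\kappa}\,\Gamma\,(1+D(Z)).$$

*Proof:* See Appendix B.

Part (b) covers exponential utility, and logarithmic utility when wealth exceeds $H$. Applied to $U_\tau$, it gives the Sharpe guarantee.

**Theorem 2.** *Run FLBR as in Theorem 1(b) with $U_t=U_\tau$, $L=4H/\tau^2$, and $\kappa=2/\tau^2$. Put $\varepsilon=16(H/\tau)^2\,\Gamma\,(1+D(Z))$. On every price history,*
$$\mathcal R_T^\mu\le\varepsilon\qquad\text{and}\qquad\sum_ty_t^\mu\ge\frac\tau2\,(J^*-\varepsilon).$$
*In particular, if $w\in\mathcal W_\tau$ has Sharpe ratio $S\in(0,\infty)$, then*
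$$S_+(y^\mu)^2\ge S^2-(1+S^2)^2\,\frac{\varepsilon}{T}.$$

*Proof:* See Appendix C.

The second inequality shows that the ratio is not obtained by trading negligible amounts. For fixed $\tau$, the profit grows linearly whenever the benchmark's Sharpe ratio stays bounded away from zero.

The bound is pathwise, so it remains true when prices react to the trader's bids, with the benchmark evaluated at the realized prices. It can then be read as a test of market efficiency: if FLBR makes no profit, every portfolio in $\mathcal W_\tau$ has score at most $\varepsilon$.

A lower bound cannot concern a single history, since a policy could have that history built in. We therefore hide one bit per day. For $\sigma\in\{\pm1\}^T$, the *$\sigma$-reflection* of a history keeps its DA prices and replaces each $\nu_{t,k}$ by $\sigma_t\nu_{t,k}$. By (P1), all reflections have the same effective dimension.

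**Theorem 3.** *Fix any price history with $T\ge2$, and any $\tau\in(0,H]$. There is a product distribution on $\sigma$ such that every policy, even a randomized one that knows the unreflected history, satisfies on the $\sigma$-reflection*
$$\mathbb E\,\mathcal R_T^\mu\ge\frac{D(Z)}{14\sqrt{\log T}}-10\log T-5 .$$

*Proof:* See Appendix D.

The proof selects columns that span a large volume and biases the signs toward their average. In hindsight a portfolio can fit the noise in every selected direction. A policy cannot, however it varies the size of its bids.

Theorems 2 and 3 show that the optimal Sharpe regret on each reflection class is $D(Z)$, up to logarithmic terms and the factor $(H/\tau)^2$.

## IV. Applications

### A. The Minimax Rate for Bid Curves

**Theorem 4.**

*(a) Every history satisfies $D(Z)\le\min\{\sqrt T,\,2(KT)^{1/3}\}$.*

*(b) Suppose that, outside $n$ days, the options fall into $K_0$ fixed groups with identical prices within each group. Then $D(Z)\le2(K_0T)^{1/3}+\sqrt n$.*

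*(c) Suppose that the $K$ options have distinct location-hour pairs, the $c_j$ are equal, and $M\ge T^{1/3}$. Then some history has $D(Z)\ge\frac16\min\{\sqrt T,(KT)^{1/3}\}$.*

*Proof:* See Appendix E.

In the setting of (c), the minimax Sharpe regret is therefore
$$\tilde\Theta\big(\min\{\sqrt T,\ (KT)^{1/3}\}\big).$$
Part (b) describes a network whose nodal prices separate only on congested days. The regret then depends on the number of nodes only through $\Gamma$. FLBR does not need to know the groups or the congested days.

### B. Risk-Averse Learning with Full Covariance

Return to the i.i.d. model of [1], without its Lipschitz assumption. For $\rho>0$ let
$$\mathrm{MV}(w)=\mathbb E\,y_t(w)-\rho\operatorname{Var}y_t(w).$$
This objective includes all covariances between options.

**Theorem 5.** *If the daily price vectors are i.i.d., FLBR updated once every two days satisfies*
$$\sum_{t=1}^T\mathbb E\Big[\max_{u\in\mathcal W}\mathrm{MV}(u)-\mathrm{MV}(w_t)\Big]\le\frac{9(1+4\rho H)^2}{\rho}\,\Gamma\,\big(1+\mathbb E\,D(Z)\big)=\tilde O\big((KT)^{1/3}\big).$$

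*Proof:* See Appendix F.

The $\Omega(\sqrt T)$ lower bound in [1] is for $\rho=0$. Theorem 5 shows that a risk-averse trader who controls quantities learns at a strictly faster rate.

### C. Online Least Squares

Let $X\in[-1,1]^{T\times n}$ be a feature matrix, revealed row by row, with arbitrary labels $o_t\in[-1,1]$. Its offset Rademacher complexity is
$$\mathrm{Off}(X)=\mathbb E_\sigma\max_{\|b\|_1\le1}\big(2\langle\sigma,Xb\rangle-\|Xb\|^2\big),$$
where $\sigma$ is uniform on $\{\pm1\}^T$. On the labels $\sigma$, every learner has expected square loss at least $T$. Its expected regret against the $\ell_1$ ball is thus at least $\mathrm{Off}(X)$, even if it knows $X$.

**Theorem 6.** *For every $X$ and all labels, FLBR with $N=2n$ has square-loss regret at most $16\,\Gamma\,(9+16\,\mathrm{Off}(X))$ against the unit $\ell_1$ ball.*

*Proof:* See Appendix G.

Advance knowledge of the design is therefore worth at most logarithmic terms, for every design.

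## V. Conclusion

The Sharpe ratio of the best portfolio of bid curves can be learned in polynomial time without a model of prices. The cost of learning is the effective dimension of the realized history, and no policy can substantially reduce it.

Several questions remain. Our bounds differ by logarithms and by $(H/\tau)^2$, and the latter factor matters when price caps are far above typical spreads. We have not proved a lower bound for Theorem 5, treated tail-risk constraints such as those of [18], or compared with the prices that a different portfolio would have caused. The results are theoretical, and FLBR has not been tested on market data.

## Appendix A: Computational Complexity of FLBR

The function in Step 2 is concave. The function in Step 4 is convex, because $\Phi$ is convex and nondecreasing on the nonnegative orthant and its arguments are nonnegative convex functions of $a$.

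Exact solutions are unnecessary. Solve Step 2 to additive accuracy $t^{-4}$. Solve Step 4 to additive accuracy $t^{-2}$, and use $a=0$ if that is better. Inequality (3) below still holds, so the search in Step 4 can be restricted to $\|a\|^2\le2pt$. There the objective is at most $(Nt)^{O(p)}$. The ellipsoid method therefore performs both steps in a number of operations polynomial in $N$ and $t$.

Appendix B proves Theorem 1(a) for exact solutions with $78$ in place of $90$. The errors have two effects on that proof.

* By (4) and Pinsker's inequality, the portfolio played is within $t^{-2}$ in $\ell_1$ of the exact maximizer $\hat w_t$. Hence $\langle r_t,\hat w_t\rangle\le t^{-2}$. Running the proof of Lemma 1 with $\hat w_t$ adds at most $2$ to its bound.
* The right side of (6) increases by at most $2$. The bound on $\phi_T$ in Lemma 3 therefore increases by at most $2$.

The total increase is at most $2+6p$, which the constant $90$ absorbs.

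If prices are observed one day late, run separate copies on odd and even days. By (P1), this at most doubles the bounds in Theorem 1(b) and the value of $\varepsilon$.

## Appendix B: Proof of Theorem 1

Write $\phi_t=\Phi(A_t,V_t)^{1/(2p)}$ and $\ell=\log(T+2)\ge1$. Note that $r_t\in[-1,1]^N$, $\langle r_t,w_t\rangle=0$, and $\langle r_t,u\rangle=\langle g_t,u-w_t\rangle$. Also $N^{1/p}\le2$, $A_t\le p\phi_t$, and $V_{t,j}\le\phi_t^2$.

**Lemma 1.** *For all $u\in\mathcal W$, $\ \sum_t[\langle r_t,u\rangle-\langle r_t,u\rangle^2]\le3p(\phi_T+1)$.*

*Proof:* The number $\phi_t^2$ is the $\ell_p$ norm of $((A_t/p)^2,V_t)$. Comparing $a_t$ with $a=0$ and using the triangle inequality gives
$$\phi_t^2\le\phi_{t-1}^2+2.\tag{3}$$
Hence
$$|e_{t,j}|\le\sqrt{V_{t,j}}\le\phi_t\le\theta_t/2 .$$

The entropy makes every coordinate of $w_t$ positive. By first-order optimality, for all $w\in\mathcal W$,
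$$F_{t-1}(w)\le F_{t-1}(w_t)-\sum_{i<t}\langle r_i,w-w_t\rangle^2-\theta_t\,\mathrm{KL}(w\|w_t).\tag{4}$$
Since $h\ge0$ and $\theta_{t+1}\ge\theta_t$,
$$F_t(w)\le F_{t-1}(w)+\langle r_t,w-w_t\rangle-\langle e_t^2,w\rangle/\theta_t .\tag{5}$$

Substitute $r_t=\sum_{i<t}a_{t,i}r_i+e_t$ in (5). For the first part,
$$\sum_{i<t}a_{t,i}\langle r_i,w-w_t\rangle\le\frac{\|a_t\|^2}{4}+\sum_{i<t}\langle r_i,w-w_t\rangle^2 .$$
For the second part, put $b=e_t/\theta_t\in[-\frac12,\frac12]^N$. The Gibbs variational inequality and the bound $e^{s-s^2}\le1+s$ for $|s|\le\frac12$ give
$$\langle b-b^2,w\rangle-\mathrm{KL}(w\|w_t)\le\log\sum_jw_{t,j}e^{b_j-b_j^2}\le\langle b,w_t\rangle .$$
Equivalently,
$$\langle e_t,w-w_t\rangle-\langle e_t^2,w\rangle/\theta_t\le\theta_t\,\mathrm{KL}(w\|w_t).$$
Together with (4) and (5), these bounds give $\max F_t\le\max F_{t-1}+\|a_t\|^2/4$. Since $F_0\le0$, we obtain $F_T(u)\le A_T/4$.

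For each $j$, reading $0/0$ as $0$,
$$\sum_t\frac{e_{t,j}^2}{\theta_t}\le\sum_t\frac{V_{t,j}-V_{t-1,j}}{2\sqrt{V_{t,j}}}\le\sqrt{V_{T,j}}\le\phi_T .$$
Also $h(u)\le\log N\le0.7p$. The sum in the lemma is therefore at most
$$p\phi_T/4+\phi_T+0.7p\,(2\phi_T+4)\le3p(\phi_T+1).\qquad\blacksquare$$

Let $R$ be the realized matrix with rows $r_t$, and let $\bar D=1+D(G)$. By (P2), $D(R)\le\bar D$. The next lemma shows that a good division of the vectors $r_t$ exists in hindsight.

**Lemma 2.** *There are vectors $a_t^*\in\mathbb R^{t-1}$ such that*
$$A^*:=\sum_t\|a_t^*\|^2\le2\bar D\ell,\qquad V^*:=\max_j\sum_te_t(a_t^*)_j^2\le2\bar D^2\ell .$$

*Proof:* Put $\eta=1/\bar D\le1$. For $P\in\mathcal W$ let $C=I+\eta R\operatorname{diag}(P)R^\top$. Let $C_t$ be its leading $t\times t$ block, with $\det C_0=1$. Define
$$\chi_t=\min_{a\in\mathbb R^{t-1}}\big[\|a\|^2+\eta\langle e_t(a)^2,P\rangle\big].$$
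Taking $a=0$ shows that $\chi_t\in[0,1]$. The quadratic form of $C_t$ at the vector $(-a,1)$ equals one plus the bracket. Its minimum is a Schur complement, so $1+\chi_t=\det C_t/\det C_{t-1}$. Therefore
$$\sum_t\chi_t\le2\sum_t\log(1+\chi_t)=2\log\det C .$$

Choose a subspace $E$ of dimension at most $d$ that is within $\omega$ of every column of $R$, where $d+\omega\le\bar D$. Take an orthonormal basis of $\mathbb R^T$ extending a basis of $E$. In this basis, each diagonal entry of $C$ belonging to $E$ is at most $1+T$. The other diagonal entries exceed one by a total of at most $\eta\omega^2\le\omega$. By Hadamard's inequality,
$$\log\det C\le d\log(1+T)+\omega\le\bar D\ell .$$

We have shown that
$$\max_{P\in\mathcal W}\ \min_{a_1,\dots,a_T}\ \sum_t\big[\|a_t\|^2+\eta\langle e_t(a_t)^2,P\rangle\big]\le2\bar D\ell .$$
The objective is continuous, convex and coercive in $(a_t)$, and affine in $P$, and $\mathcal W$ is compact and convex. By the minimax theorem we may exchange the maximum and the minimum. This gives vectors with $A^*+\eta V^*\le2\bar D\ell$. $\blacksquare$

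**Lemma 3.** $\phi_T\le8\sqrt2\,A^*+4\sqrt{pV^*}$.

*Proof:* Let $Y_t=(A_t,V_t)$, $\delta_t^*=(\|a_t^*\|^2,e_t(a_t^*)^2)$, and $Y_t^*=\sum_{i\le t}\delta_i^*$. All these vectors are nonnegative. The function $\Phi$ is a sum of convex functions of single coordinates. Its increment along $\delta_t^*$ therefore does not decrease when the base point increases. By the greedy choice of $a_t$,
$$\begin{aligned}\Phi(Y_t)-\Phi(Y_{t-1})&\le\Phi(Y_{t-1}+\delta_t^*)-\Phi(Y_{t-1})\\&\le\Phi(Y_T+Y_t^*)-\Phi(Y_T+Y_{t-1}^*).\end{aligned}$$
Summing over $t$ gives
$$2\Phi(Y_T)\le\Phi(Y_T+Y_T^*).\tag{6}$$

For $s,s'\ge0$ and $m\ge1$ we have $(s+s')^m\le\frac32s^m+(4ms')^m$. Indeed, if $s'\le s/(3m)$, the left side is at most $e^{1/3}s^m$. Otherwise $s+s'\le4ms'$. Applying this to each coordinate in (6) yields
$$\Phi(Y_T)\le2(8A^*)^{2p}+2N(4pV^*)^p .$$
Take $2p$-th roots, using subadditivity and $N^{1/p}\le2$. $\blacksquare$

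*Proof of part (a).* Lemmas 2 and 3 give
$$\phi_T+1\le16\sqrt2\,\bar D\ell+4\sqrt2\,\bar D\sqrt{p\ell}+1\le26\,\bar D\,(p+\ell).$$
Lemma 1 then gives the bound $78p(p+\ell)\bar D$.

*Proof of part (b).* Since $2L\ge U_t'(-H)-U_t'(H)\ge2H\kappa$, we have $\kappa H\le L$. Thus $g_t$ is $z_t$ times a scalar of magnitude at most $\frac12$. Part (a) applies, and $D(G)\le D(Z)$ by (P1).

Put $\beta=\kappa/(2L^2)$, $y=y_t(w_t)$, and $y'=y_t(u)$. Then $\langle g_t,u-w_t\rangle=\beta U_t'(y)(y'-y)$ and $\beta\kappa/2=\beta^2L^2$. By strong concavity,
$$\begin{aligned}\beta\,[U_t(y')-U_t(y)]&\le\beta U_t'(y)(y'-y)-\beta^2L^2(y'-y)^2\\&\le\langle g_t,u-w_t\rangle-\langle g_t,u-w_t\rangle^2 .\end{aligned}$$
Sum over $t$ and divide by $\beta$. $\blacksquare$

## Appendix C: Proof of Theorem 2

On $[-H,H]$ we have $|U_\tau'|\le4H/\tau^2$ and $U_\tau''=-2/\tau^2$. Hence $2L^2/\kappa=16(H/\tau)^2$. Theorem 1(b) and (2) give
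$$\sum_tU_\tau(y_t^\mu)\ge J^*-\varepsilon .$$
The left side is at most $J(y^\mu)$, and it is also at most $(2/\tau)\sum_ty_t^\mu$. This proves the first two claims.

For the last claim, note that $S_+^2=\psi(J/T)$ with $\psi(s)=s/(1-s)$. The function $\psi$ is convex and increasing, and its derivative at $S^2/(1+S^2)$ is $(1+S^2)^2$. Bounding $\psi$ below by its tangent at that point gives the claim. $\blacksquare$

## Appendix D: Proof of Theorem 3

**Lemma 4.** *Let $1\le d\le D(Z)/2$. There are linearly independent columns $v_1,\dots,v_d$ of $Z$ whose dual basis $v_1^*,\dots,v_d^*$, taken in their span, satisfies $\|v_j^*\|\le2/D(Z)$.*

*Proof:* We use Auerbach's maximal-volume argument. By definition, $\omega_{d-1}(Z)\ge D(Z)-d+1\ge D(Z)/2>0$, so $Z$ has rank at least $d$. Choose $d$ columns that span a parallelotope of maximal volume. Some column of $Z$ is at distance at least $D(Z)/2$ from the span of any given $d-1$ of them. By maximality, the remaining chosen column is at least as far. Its distance from that span is $1/\|v_j^*\|$. $\blacksquare$

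Write $D=D(Z)\le\sqrt T$, and put $d=\lfloor D/(10\sqrt{\log T})\rfloor\le D/2$. Take the columns of Lemma 4, let $\Pi$ be the orthogonal projection onto their span, and set
$$f=\frac1{2d}\sum_{j=1}^dv_j\in[-\tfrac12,\tfrac12]^T .$$
If $d=0$, take $\Pi=0$ and $f=0$. Draw independent signs $\sigma_t$ with means $f_t$, and let $\xi=\sigma-f$. Then $\operatorname{Var}\xi_t\ge\frac34$, and $\mathbb E\,e^{s\xi_t}\le e^{s^2/2}$ by Hoeffding's lemma.

*The benchmark.* We claim that
$$\mathbb E\,J^*\ge\|f\|^2+\tfrac34d-1 .\tag{7}$$
This is trivial for $d=0$. Otherwise,
$$\Pi\sigma=\sum_j\alpha_jv_j,\qquad \alpha_j=\frac1{2d}+\langle v_j^*,\xi\rangle .$$
By Hoeffding's inequality, all the $\alpha_j$ lie in $[0,1/d]$ except with probability at most
$$2d\exp\big(-D^2/(32d^2)\big)\le2T^{-5/2}.$$

When they do, put weight $(\tau/H)\alpha_j$ on each chosen column and leave the rest of the budget unused. On the reflected history this portfolio earns $y_t=\tau\sigma_t(\Pi\sigma)_t$. Hence
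$$\sum_ty_t=\tau\|\Pi\sigma\|^2,\qquad\sum_ty_t^2=\tau^2\|\Pi\sigma\|^2 .$$
It therefore belongs to $\mathcal W_\tau$ and has score $\|\Pi\sigma\|^2$.

On the exceptional event, $J^*\ge0\ge\|\Pi\sigma\|^2-T$. Finally,
$$\mathbb E\|\Pi\sigma\|^2=\|f\|^2+\sum_t\Pi_{tt}\operatorname{Var}\xi_t\ge\|f\|^2+\tfrac34d .$$
Since $2T^{-3/2}\le1$, this proves (7).

*The policy.* Condition on its internal randomness. Its payoff is $\sigma_tb_t$, where $b_t=H\langle z_t,w_t\rangle$ depends only on $\sigma_1,\dots,\sigma_{t-1}$. By (1),
$$J(y^\mu)=T-\|\sigma-cb\|^2$$
for an optimal $c\ge0$, with $c=0$ if $b=0$. Moreover, $\|cb\|^2=J(y^\mu)\le T$ and $\|\sigma-cb\|^2\le T$.

The scale $c$ depends on the future, so we approximate $cb$ by one of a few predictable sequences. For integers $1\le i\le T$ and $0\le m<T^4$, define
$$\zeta_t^{(i,m)}=\mathbb 1\{t\ge i\}\,\frac{m\,b_t}{T^3|b_i|},$$
with $\zeta^{(i,m)}=0$ if $b_i=0$. Each of these $T^5$ sequences is predictable.

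Let $i$ be the first day with $c|b_i|\ge1/T$, and let $m=\lfloor T^3c|b_i|\rfloor\le T^{7/2}$. If there is no such day, take $i=1$ and $m=0$. Write $\zeta=\zeta^{(i,m)}$. Before day $i$, or throughout if there is no such day, $|\zeta_t-cb_t|<1/T$. From day $i$ on, the relative rounding error is at most $T^{-2}$, so $|\zeta_t-cb_t|\le\sqrt T/T^2\le1/T$.

It follows that $\|\zeta-cb\|\le T^{-1/2}$, and so $\|\sigma-\zeta\|^2\le\|\sigma-cb\|^2+3$. Expanding $\sigma-\zeta=\xi-(\zeta-f)$ gives
$$J(y^\mu)\le3+T-\|\xi\|^2+2\max_{i,m}Q_{i,m},$$
where
$$Q_{i,m}=\langle\xi,\zeta^{(i,m)}-f\rangle-\tfrac12\|\zeta^{(i,m)}-f\|^2 .$$
Applying Hoeffding's lemma conditionally, one day at a time, gives $\mathbb E\,e^{Q_{i,m}}\le1$. By Jensen's inequality, $\mathbb E\max_{i,m}Q_{i,m}\le5\log T$. Since $\mathbb E\|\xi\|^2=T-\|f\|^2$,
$$\mathbb E\,J(y^\mu)\le\|f\|^2+3+10\log T .$$
Subtract this from (7) and use $d\ge D/(10\sqrt{\log T})-1$. $\blacksquare$

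## Appendix E: Proof of Theorem 4

*(a)* Taking $d=0$ gives $D(Z)\le\sqrt T$.

For the other bound, fix an option $k$ and order the days by increasing $\lambda_{t,k}$. Call a vector a *prefix* if it equals $\nu_{t,k}/\Delta$ on an initial segment of this order and vanishes elsewhere. Every column of option $k$ is a prefix multiplied by a number in $[0,1]$.

Fix $\omega>0$. Go through the prefixes in order, starting from zero. Mark a prefix whenever the squared norm has increased by more than $\omega^2$ since the last mark. At most $T/\omega^2$ prefixes are marked, and every prefix is within $\omega$ of zero or of a marked prefix. The span of the marked prefixes of all options shows that
$$D(Z)\le KT/\omega^2+\omega .$$
Take $\omega=(KT)^{1/3}$.

*(b)* Set the $n$ exceptional rows to zero. Options in one group then have the same prefixes, so the argument above applies with $K_0$ in place of $K$. Restoring the rows moves each column by at most $\sqrt n$.

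*(c)* Let $K'$ be the largest power of two not exceeding $\min\{K,\sqrt T\}$. Put
$$n=\lfloor(T/K'^2)^{1/3}\rfloor,\qquad m=K'\lfloor T/(nK')\rfloor\ge T/(2n).$$
Then $1\le n\le M$. Use $K'$ options and $n$ periods of $m$ days, and set all other spreads to zero. In period $i$, let the DA price of each of these options equal its $i$-th lowest bid price. Let the spread vectors cycle through the rows of a $K'\times K'$ Hadamard matrix, multiplied by $\Delta$.

For each option, take the differences of the columns for its first $n$ consecutive bid prices, subtracting zero from the first. This gives $nK'$ orthogonal vectors of norm $\sqrt m$.

Their squared distances to a subspace of dimension at most $nK'/2$ sum to at least $mnK'/2$. So one of them is at distance at least $\sqrt{m/2}$, and one of the columns is at distance at least $\sqrt{m/8}$. Hence
$$D(Z)\ge\min\{nK'/2,\sqrt{m/8}\}\ge\tfrac14(K'T)^{1/3}\ge\tfrac16\min\{\sqrt T,(KT)^{1/3}\}.\qquad\blacksquare$$

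## Appendix F: Proof of Theorem 5

Let $\bar z$ and $\Sigma$ be the mean and covariance of $z_t$. Put
$$\bar\rho=\rho H,\qquad\gamma=1+4\bar\rho,\qquad\beta=\bar\rho/(2\gamma^2).$$
Then $\mathrm{MV}=H\Psi$, where $\Psi(w)=\langle\bar z,w\rangle-\bar\rho\,w^\top\Sigma w$. Let $u$ maximize $\Psi$ on $\mathcal W$.

Hold each portfolio $w$ for two days, with payoff vectors $z$ and $z'$. Then give FLBR the vector $g=\beta\hat g$, where
$$\hat g=\alpha z+(1-\alpha)z',\qquad\alpha=\tfrac12-\bar\rho\,\langle z-z',w\rangle .$$
Both coefficients have magnitude at most $\gamma/2$, so $\|g\|_\infty\le\beta\gamma\le\frac18$. Moreover, $G$ is obtained from $Z$ by left multiplication with a matrix whose rows have disjoint supports and norms at most one. By (P1), $D(G)\le D(Z)$.

Condition on the past. Then $\mathbb E\,\hat g=\nabla\Psi(w)$. Put $\delta=u-w$ and $s=\langle\nabla\Psi(w),\delta\rangle\le2\gamma$. By concavity, $s\ge\Psi(u)-\Psi(w)\ge0$. By the optimality of $u$,
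$$s=\langle\nabla\Psi(u),\delta\rangle+2\bar\rho\,\delta^\top\Sigma\delta\ge2\bar\rho\,\delta^\top\Sigma\delta .$$
Since $\hat g-\bar z=\alpha(z-\bar z)+(1-\alpha)(z'-\bar z)$,
$$\operatorname{Var}\langle\hat g,\delta\rangle\le\mathbb E\langle\hat g-\bar z,\delta\rangle^2\le\gamma^2\,\delta^\top\Sigma\delta .$$
Using $\gamma\ge4\bar\rho$, we get
$$\mathbb E\langle\hat g,\delta\rangle^2\le2\gamma s+\frac{\gamma^2s}{2\bar\rho}\le\frac{\gamma^2s}{\bar\rho}.$$
Therefore $\mathbb E[\langle g,\delta\rangle-\langle g,\delta\rangle^2]\ge\beta s/2$.

By Theorem 1(a), the expected sum of $s$ over all pairs of days is at most $2\Gamma(1+\mathbb E\,D(Z))/\beta$. Multiplying by $2H$ bounds the regret on these days by $8\gamma^2\Gamma(1+\mathbb E\,D(Z))/\rho$. An unpaired last day adds at most $H(2+\bar\rho)\le\gamma^2/\rho$. Theorem 4(a) gives the stated rate. $\blacksquare$

## Appendix G: Proof of Theorem 6

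Take $Z=[X,-X]$, so that $\{Zw:w\in\mathcal W\}=\{Xb:\|b\|_1\le1\}$. Apply Theorem 1(b) with $H=1$, $U_t(y)=-(y-o_t)^2$, $L=4$, and $\kappa=2$. The regret is at most $16\Gamma(1+D)$, where $D=D(Z)$. It remains to show that $D\le16\,\mathrm{Off}(X)+8$.

Let $d=\lfloor D/8\rfloor$. If $d=0$ there is nothing to prove. Otherwise take the columns of Lemma 4 and the projection $\Pi$ onto their span. For uniform signs $\sigma$, set
$$W=\|\Pi\sigma\|^2,\qquad Y=\sum_j|\langle v_j^*,\sigma\rangle| .$$
Then $\mathbb E\,W=d$ and $\mathbb E\,W^2\le d^2+2d\le3d^2$. By Minkowski's inequality, $(\mathbb E\,Y^2)^{1/2}\le2d/D\le\frac14$.

The vector $\Pi\sigma/\max(1,Y)$ equals $Xb$ for some $b$ with $\|b\|_1\le1$. Its value in the definition of $\mathrm{Off}(X)$ is at least $W/\max(1,Y)\ge W(1-Y)$. By the Cauchy–Schwarz inequality,
$$\mathrm{Off}(X)\ge d-\tfrac{\sqrt3}{4}\,d\ge\frac d2\ge\frac D{16}-\frac12 .\qquad\blacksquare$$
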